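\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{fact}[teor]{Fact}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{defin}[teor]{Definition}
\newtheorem{question}[teor]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Hom}{Hom}

\title{Maximal subgroups of Stone--\v{C}ech compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the groups contained in the semigroup $\beta G$ of ultrafilters on a countable group $G$. Namely, let $p\in\beta G$ be an idempotent, and let $H(p)$ be the maximal subgroup with identity $p$. We prove that $H(p)\cap Gp$ is normal in $H(p)$ and that the quotient has homological dimension at most one. Using this, we show that the centre of a maximal group in the smallest ideal of $\beta\N$ is $\Z+p$, which answers a question of Hindman and Strauss. We also show that the finitely presented subgroups of $\beta\N$ are, up to isomorphism, exactly the free groups $F_n$ and the products $\Z\times F_n$. This extends Zelenyuk's theorem on finite subgroups. Under Martin's axiom, we prove a converse which determines all countable subgroups of $\beta\N$; the additive group of rationals is one of them.
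\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out which groups are contained in the semigroup $(\beta\N,+)$ and, more generally, in $\beta G$ for a countable group $G$. We show that the answer is governed by homological dimension.

Recall that the multiplication of a discrete group $G$ extends to its Stone--\v{C}ech compactification $\beta G$, and that every idempotent $p\in\beta G$ is the identity of a largest subgroup $H(p)$. When $p$ lies in the smallest ideal, $H(p)$ is called the \emph{Ellis group} of $G$. It is isomorphic to the automorphism group of the universal minimal $G$-flow, and much of the structure theory of minimal flows is expressed through its subgroups (see \cite{Gla76,Aus88}). The notions used in this introduction are recalled in Section \ref{sec:prelim}.

The groups in $\beta\N$ can be very large. Hindman and Pym \cite{HP84} found free groups on $2^{\cc}$ generators in the smallest ideal. In the other direction, Zelenyuk \cite{Zel97} solved a long-standing problem by showing that every finite subgroup of $\beta\N$ is trivial, and Protasov \cite{Pro98} described the finite subgroups of $\beta G$ for all countable $G$. To our knowledge, the absence of torsion has remained the only known restriction on the isomorphism type of a countable subgroup of $\beta\N$.

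Even the centre of the Ellis group of $\Z$ was not known. For every idempotent $p\in\beta\N$, the set $\Z+p$ is a central subgroup of $H(p)$. Hindman and Strauss \cite{HS13} asked whether it is the whole centre when $p$ is in the smallest ideal. We are not aware of an earlier solution.

Our main result answers this question and extends Zelenyuk's theorem from finite to finitely presented groups. By $F_n$ we denote the free group of rank $n\geq 0$.

\begin{teor}\label{thm:main}
For every idempotent $p\in\beta\N$, the group $H(p)/(\Z+p)$ has homological dimension at most $1$. Moreover:
\begin{enumerate}
\item If $p$ belongs to the smallest ideal of $\beta\N$, then the centre of $H(p)$ is $\Z+p$.
\item A finitely presented group embeds in $\beta\N$ if and only if it is isomorphic to $F_n$ or to $\Z\times F_n$ for some $n$. In particular, $\Z^3$ does not embed in $\beta\N$.
\end{enumerate}
\end{teor}

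The first assertion has a version for all countable groups.

\begin{teor}\label{thm:general}
Let $G$ be a countable group and $p\in\beta G$ an idempotent. Then $N(p):=H(p)\cap Gp$ is a normal subgroup of $H(p)$, and $H(p)/N(p)$ has homological dimension at most $1$.
\end{teor}

It follows that the centre of the Ellis group of $G$ is isomorphic to the centre of $G$ (Corollary \ref{cor:centre}). So a countable abelian group can be recovered from its Ellis group, regarded as an abstract group.

We deduce Theorem \ref{thm:general} from a lifting property.

\begin{teor}\label{thm:lift}
Let $G$ and $p$ be as above, let $Q$ be a countable subgroup of $H(p)/N(p)$, and let $r\colon E\to Q$ be an epimorphism of discrete groups. Then there is a semigroup homomorphism $\phi\colon Q\to\beta E$ such that $r^{-1}(q)\in\phi(q)$ for every $q\in Q$.
\end{teor}

The theorems above are proved in ZFC. For the converse we need the hypothesis $\covM=\cc$, that is, no nonempty compact metrizable space is a union of fewer than $\cc$ nowhere dense sets. It follows from Martin's axiom, and so from the continuum hypothesis.

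\begin{teor}\label{thm:converse}
Assume $\covM=\cc$. A countable group $H$ embeds in $\beta\N$ if and only if it has a central subgroup $C$, either trivial or infinite cyclic, such that $H/C$ has homological dimension at most $1$. In particular, every countable locally free group, for example $(\mathbb{Q},+)$, embeds in $\beta\N$.
\end{teor}

We do not know whether the set-theoretic hypothesis can be removed.

Our approach is related to the work of Krupi\'nski and Portillo \cite{KP25} on absoluteness of Ellis groups in model theory, which builds on \cite{KNS19,Hru19}. They compare the Ellis groups of two flows with different acting groups by finding a section of the restriction map. The section need not be continuous or equivariant. It preserves finite patterns, and this suffices to give an isomorphism of Ellis groups. In Section \ref{sec:lift} there is a similar step for an epimorphism $r\colon E\to Q$. We construct a section over a countable orbit which respects translations only locally, and it becomes a homomorphism when we pass to ultrafilters. In Section \ref{sec:converse} we use an ingredient of \cite{KP25}, the description of the $\tau$-topology by patterns, for idempotents which need not be minimal. We prove the versions that we need, so no model theory is required.

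Several other ideas have precedents. Lemma \ref{lem:section} is a relative of Zelenyuk's local homomorphisms \cite{Zel11} and of the generic hyperfiniteness theorem of Sullivan, Weiss and Wright \cite{SWW86}. The point here is to apply it to the joint action of $G$ and a subgroup of $H(p)$, and to test the result against compact group extensions. A profinite analogue of Theorem \ref{thm:general} is the theorem of Rhodes and Steinberg \cite{RS08} that closed subgroups of free profinite monoids are projective. Lemmas \ref{lem:derived} and \ref{lem:trick} are classical devices from the structure theory of minimal flows \cite[Chapters IX and X]{Gla76}.

Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:appl}, and Theorem \ref{thm:converse} in Section \ref{sec:converse}. A splitting criterion for compact extensions is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

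\subsection{Ultrafilters and flows}

The unreferenced facts in this subsection can be found in \cite{HS12}. Throughout, $G$ is a countable discrete group, written multiplicatively unless it is $\Z$, and $\N=\{1,2,\dots\}$. Compact spaces are Hausdorff, and we say \emph{quasi-compact} when this is not assumed. Embeddings of groups are purely algebraic.

A \emph{flow} is a compact space $X$ on which $G$ acts by homeomorphisms. For $s\in\beta G$ and $x\in X$, put $sx:=\lim_{g\to s}gx$. The map $s\mapsto sx$ is continuous, and its image is the orbit closure of $x$. Taking $X=\beta G$, we obtain the semigroup operation of $\beta G$, and $(st)x=s(tx)$ holds in every flow. All right translations of $\beta G$ are continuous, and so are the left translations by elements of $G$. The same definitions apply to uncountable discrete groups. The action of $G$ on $\beta G$ is free, and central elements of $G$ are central in $\beta G$.

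For an idempotent $p$, the group $H(p)$ is the group of units of the monoid $p(\beta G)p$. Every subgroup of $\beta G$ is contained in some $H(p)$.

Every nonempty closed subsemigroup $S$ of $\beta G$ has a smallest ideal, and this ideal contains idempotents. They are called the \emph{minimal idempotents} of $S$. If $u$ is one of them, then $uSu$ is a group. If $u$ is a minimal idempotent of $\beta G$, then $(\beta G)u$ is a minimal flow and $H(u)=u(\beta G)u$. The isomorphism type of this group does not depend on $u$.

The set $\beta\N\setminus\N$ is a left ideal of $\beta\Z$. Hence, for an idempotent $p\in\beta\N$, it does not matter whether $H(p)$ is computed in $\beta\N$ or in $\beta\Z$, and $p$ is minimal in one if and only if it is minimal in the other.

\begin{fact}[Frol\'ik \cite{Fro68}]\label{fact:frolik}
The set of fixed points of a homeomorphism of an extremally disconnected compact space is open.
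\end{fact}

\begin{cor}\label{cor:open}
Let $p\in\beta G$ be an idempotent and $P:=(\beta G)p$. The formula $(g,h)\cdot x:=gxh^{-1}$ defines an action of $G\times H(p)$ on $P$ by homeomorphisms, each of which has an open set of fixed points. For every $h\in H(p)$, the orbit $Gh$ is dense in $P$.
\end{cor}

\begin{proof}
The map $x\mapsto xp$ is a continuous retraction of $\beta G$ onto $P$. So $P$ is extremally disconnected, and Fact \ref{fact:frolik} applies. The closure of $Gh$ is $(\beta G)h$, which equals $P$ because $h=hp$ and $p=h^{-1}h$.
\end{proof}

\begin{fact}\label{fact:free}
If $G$ is infinite and $p$ is a minimal idempotent of $\beta G$, then $H(p)$ contains a copy of $F_2$.
\end{fact}

For $G=\Z$ this is contained in \cite{HP84}. In general, Zucker \cite{Zuc22} showed that every countable group embeds in the automorphism group of some minimal $G$-flow. Such an automorphism group is a quotient of a subgroup of $H(p)$, and free groups lift.

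\subsection{Homological dimension}

We refer to \cite{Bie81,Bro82} for the homology of groups. A group $Q$ has \emph{homological dimension at most $1$}, written $\hd Q\leq1$, if $H_2(Q,M)=0$ for every $\Z Q$-module $M$. Equivalently, the augmentation ideal of $\Z Q$ is flat.

\begin{fact}\label{fact:hd}
\begin{enumerate}
\item The class of groups $Q$ with $\hd Q\leq1$ contains the free groups and is closed under subgroups and directed unions.
\item If $\hd Q\leq 1$, then $Q$ is torsion-free and does not contain $\Z^2$.
\item If $\hd Q\leq1$ and $Q$ is finitely presented, then $Q$ is free.
\end{enumerate}
\end{fact}

Item (2) follows from (1), since $H_2(\Z/n,\Z/n)\neq0$ for $n>1$ and $H_2(\Z^2,\Z)\neq0$. In (3), the augmentation ideal is finitely presented and flat, hence projective. So $Q$ has cohomological dimension at most $1$, and it is free by Stallings' theorem \cite{Sta68}.

\begin{defin}
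A \emph{compact extension} of a group $Q$ is an epimorphism $r\colon E\to Q$ together with a compact group topology on $K:=\ker r$ for which conjugation by each element of $E$ is continuous. It \emph{splits} if there is a homomorphism $\sigma\colon Q\to E$ with $r\sigma=\mathrm{id}_Q$.
\end{defin}

In this situation, we regard $E$ as a topological group in which $K$ is a compact open subgroup. The proof of the next proposition is in Appendix \ref{app}.

\begin{prop}\label{prop:split}
For any group $Q$, we have $\hd Q\leq1$ if and only if every compact extension of $Q$ splits.
\end{prop}

\subsection{Contents and the pattern topology}\label{subsec:patterns}

The material below is used only in Section \ref{sec:converse}. It adapts the contents of \cite{KNS19} and the ipp-topology of \cite{KP25} to our setting. For minimal idempotents, it amounts to the classical description of the $\tau$-topology by graphs of automorphisms \cite[Chapter 14]{Aus88}.

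Let $X$ be a flow, and let $G$ act diagonally on a power $X^I$. A \emph{pattern} is an open $G$-invariant subset of $X^I$. The \emph{content} of a tuple $\bar x\in X^I$ is the set of patterns containing it. Since the complement of a pattern $W$ is closed and invariant, the action of $\beta G$ can only decrease contents:
\begin{equation}\label{eq:content}
s\bar x\in W\implies \bar x\in W \qquad (s\in\beta G).
\end{equation}

\begin{defin}
Let $u\in\beta G$ be an idempotent. The open sets of the \emph{pattern topology} on $H(u)$ are the sets $\{a\in H(u):(u,a)\in W\}$, where $W\subseteq(\beta G)^2$ is a pattern.
\end{defin}

\begin{lema}\label{lem:pattern}
Equip $H(u)$ with the pattern topology.
\begin{enumerate}
\item Let $W\subseteq(\beta G)^I$ be a pattern, $\bar b\in H(u)^I$ and $i\in I$. The set of $a\in H(u)$ such that replacing $b_i$ by $a$ gives a tuple in $W$ is open.
\item The translations and the inversion of $H(u)$ are homeomorphisms.
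\item If a net in $H(u)$ converges in $\beta G$ to $s$, and $us\in H(u)$, then it converges to $us$ in the pattern topology.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Send $(x,x')\in(\beta G)^2$ to the tuple with $x'$ in place $i$ and $xb_j$ in each place $j\neq i$. This map is continuous and equivariant, so the preimage of $W$ is a pattern. It defines the set in question.

(2) Right translations are continuous because $(x,x')\mapsto(x,x'b)$ is continuous and equivariant. By \eqref{eq:content}, for $a,b\in H(u)$ and a pattern $W$,
\[
(u,ba)\in W\iff(b^{-1},a)\in W,\qquad (u,a^{-1})\in W\iff(a,u)\in W.
\]
So left translations and the inversion are continuous by (1).

(3) If $(u,us)\in W$, then $(u,s)\in W$ by \eqref{eq:content}, and $W$ is open.
\end{proof}

\begin{lema}\label{lem:derived}
Let $J$ be a group with a quasi-compact topology in which the translations and the inversion are homeomorphisms. Let $J'$ be the intersection of the closures of all neighbourhoods of the identity. Then $J'$ is a closed subgroup, invariant under all topological automorphisms, and $J/J'$ is a compact topological group. If $J'=J$, then every nonempty open subset of $J$ is dense.
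\end{lema}

\begin{proof}
Let $V$ be open and $x\in J'$. For $v\in V$ we have $x\in\overline{v^{-1}V}$. Hence $Vx\subseteq\overline V$, and so $\overline Vx\subseteq\overline V$. This shows that $J'J'\subseteq J'$. Clearly, $J'$ is closed and is preserved by the inversion and by topological automorphisms. So it is a normal subgroup, and both $\overline V$ and its interior are unions of cosets of $J'$.

If $x\notin J'$, choose an open neighbourhood $V$ of the identity with $x\notin\overline V$. The interior of $\overline V$ and the complement of $\overline V$ separate $J'$ from $xJ'$ in the quotient. Thus $J/J'$ is compact Hausdorff with separately continuous multiplication. By Ellis' theorem \cite{Ell57}, it is a topological group. The last assertion follows by translating an open set to the identity.
\end{proof}

\section{Groups of ultrafilters lift along epimorphisms}\label{sec:lift}

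In this section we prove Theorem \ref{thm:lift}. Fix an idempotent $p\in\beta G$, and put $P:=(\beta G)p$ and $N(p):=H(p)\cap Gp$. By $C_G(g)$ we denote the centralizer of $g$ in $G$.

\begin{lema}\label{lem:normal}
\begin{enumerate}
\item $N(p)$ is a normal subgroup of $H(p)$.
\item If $gh=g'h'$ with $g,g'\in G$ and $h,h'\in H(p)$, then $hN(p)=h'N(p)$.
\item The map $g\mapsto gp$ is an isomorphism from $\{g\in G:C_G(g)\in p\}$ onto $N(p)$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $n=gp$ and $n'=g'p$ belong to $N(p)$. Then $nn'=gn'=gg'p$. Also, $p=nn^{-1}=gn^{-1}$, so $n^{-1}=g^{-1}p$. Thus $N(p)$ is a subgroup.

By Corollary \ref{cor:open}, the set $U:=\{x\in P:xn=gx\}$ is open, and it contains $p$. Given $h\in H(p)$, there is therefore $k\in G$ with $kh\in U$. Then $khn=gkh$, so $hnh^{-1}=k^{-1}gkp\in Gp$.

(2) We have $h'h^{-1}=g'^{-1}gp\in N(p)$.

(3) Let $n=gp$ and $U$ be as in (1). Since $pp=p\in U$, for $p$-almost all $k\in G$ we have $kp\in U$, that is, $kgp=gkp$. The action of $G$ is free, so $C_G(g)\in p$. Conversely, if $C_G(g)\in p$, then $gp=pg$, so $gp$ belongs to $H(p)$ and has inverse $g^{-1}p$. The map is a homomorphism by the computation in (1), and it is injective by freeness.
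\end{proof}

We now construct the section. It plays the role of the section obtained from strong heirs in \cite{KP25}.

\begin{lema}\label{lem:section}
Let $O$ be a countable space in which clopen sets separate points, and let $o\in O$. Suppose that a group $\Gamma$ acts transitively on $O$ by homeomorphisms with open sets of fixed points. Let $\pi\colon\Gamma\to Q$ be a homomorphism, and let $\theta\colon O\to Q$ satisfy
\[
\theta(o)=1,\qquad\theta(\gamma x)=\pi(\gamma)\theta(x)\quad(\gamma\in\Gamma,\ x\in O).
\]
Then for every epimorphism $r\colon E\to Q$ there is a map $f\colon O\to E$ such that $rf=\theta$ and, for each $\gamma\in\Gamma$, the function $x\mapsto f(\gamma x)f(x)^{-1}$ is locally constant.
\end{lema}

\begin{proof}
Write $O=\{x_n:n<\omega\}$. We recursively define maps $R_n\colon O\to O$, which move more and more points to $o$, and maps $\varepsilon_n\colon O\to E$, which record the moves. Let $R_0$ be the identity.

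Suppose that $R_n$ is defined. Choose $\gamma_n\in\Gamma$ with $\gamma_nR_n(x_n)=o$, and $a_n\in E$ with $r(a_n)=\pi(\gamma_n)^{-1}$. If $R_n(x_n)=o$, let $V_n:=\emptyset$. Otherwise, let $V_n$ be a clopen set which contains $R_n(x_n)$ but not $o$. Put
\[
\bigl(R_{n+1}(x),\varepsilon_n(x)\bigr):=
\begin{cases}
(\gamma_nR_n(x),\,a_n)&\text{if }R_n(x)\in V_n,\\
(R_n(x),\,1)&\text{otherwise.}
\end{cases}
\]
By induction, each $R_n$ agrees near every point with some element of $\Gamma$. In particular, $R_n$ is continuous and $\varepsilon_n$ is locally constant. Moreover,
\begin{equation}\label{eq:step}
\theta(R_n(x))=r(\varepsilon_n(x))\,\theta(R_{n+1}(x)).
\end{equation}

We have $R_{n+1}(x_n)=o$, and $o$ belongs to no $V_m$. So, for each $x$ and all sufficiently large $m$, we have $R_m(x)=o$ and $\varepsilon_m(x)=1$. Hence we may define
\[
f(x):=\varepsilon_0(x)\varepsilon_1(x)\varepsilon_2(x)\cdots,
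\]
and \eqref{eq:step} gives $rf=\theta$.

Fix $\gamma\in\Gamma$ and $x\in O$, and choose $m$ with $R_m(x)=R_m(\gamma x)=o$. Near $x$, the maps $R_m$ and $R_m\circ\gamma$ agree with some elements $\delta$ and $\delta'$ of $\Gamma$. The element $\delta^{-1}\delta'$ fixes $x$, so it fixes a neighbourhood of $x$ pointwise. Thus, for all $x'$ near $x$, we have $R_m(x')=R_m(\gamma x')$, and consequently $\varepsilon_n(x')=\varepsilon_n(\gamma x')$ for all $n\geq m$. For these $x'$,
\[
f(\gamma x')f(x')^{-1}=\varepsilon_0(\gamma x')\cdots\varepsilon_{m-1}(\gamma x')\,\bigl(\varepsilon_0(x')\cdots\varepsilon_{m-1}(x')\bigr)^{-1}.
\]
The right-hand side is a locally constant function of $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $H\leq H(p)$ be the preimage of $Q$, and write $\bar h$ for the image of $h\in H$ in $Q$. Since $N(p)$ is countable, so is $H$. Let $\Gamma:=G\times H$ act on $P$ as in Corollary \ref{cor:open}. Give the orbit
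\[
O:=\Gamma\cdot p=\{gh:g\in G,\ h\in H\}
\]
the subspace topology. Put $\pi(g,h):=\bar h$ and $\theta(gh):=\bar h^{-1}$. The map $\theta$ is well defined by Lemma \ref{lem:normal}(2), and the assumptions of Lemma \ref{lem:section} hold with $o=p$. Let $f\colon O\to E$ be given by that lemma.

Let $\lambda\colon\beta G\to\beta E$ be the continuous extension of the map $G\ni g\mapsto f(gp)$. For $h\in H$, define
\[
\psi(h):=f(h)^{-1}\lambda(h)\in\beta E.
\]
Since $f(gp)\in\ker r$ for all $g\in G$, and $r(f(h))=\bar h^{-1}$, the ultrafilter $\psi(h)$ contains $r^{-1}(\bar h)$.

Let $g\in G$ and $h\in H$. As $k\in G$ tends to $h$, the points $kp\in O$ tend to $hp=h\in O$. By the choice of $f$, applied to $\gamma=(g,p)$, we get $f(gkp)=f(gh)f(h)^{-1}f(kp)$ for $h$-almost all $k$. Taking the limit,
\begin{equation}\label{eq:left}
\lambda(gh)=\lim_{k\to h}f(gkp)=f(gh)\psi(h).
\end{equation}

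Now let $h,h'\in H$. The same argument, applied to the element of $\Gamma$ which acts by $x\mapsto xh'$, gives $f(kh')=f(hh')f(h)^{-1}f(kp)$ for $h$-almost all $k$. By \eqref{eq:left} and the continuity of right translations of $\beta E$,
\begin{align*}
\lambda(hh')&=\lim_{k\to h}\lambda(kh')=\lim_{k\to h}f(kh')\psi(h')\\
&=f(hh')f(h)^{-1}\lambda(h)\psi(h')=f(hh')\psi(h)\psi(h').
\end{align*}
Therefore, $\psi(hh')=\psi(h)\psi(h')$.

Finally, if $n=gp\in N(p)$, then \eqref{eq:left} with $h=p$ gives $\psi(n)=\psi(p)$. Hence $\psi(hn)=\psi(h)\psi(p)=\psi(h)$ for all $h\in H$, and $\phi(\bar h):=\psi(h)$ is the required homomorphism.
\end{proof}

\section{Applications to centres and finitely presented subgroups}\label{sec:appl}

We first apply Theorem \ref{thm:lift} to compact extensions.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Normality was shown in Lemma \ref{lem:normal}. By Fact \ref{fact:hd}(1) and Proposition \ref{prop:split}, it suffices to split every compact extension $r\colon E\to Q$ of a countable subgroup $Q$ of $H(p)/N(p)$.

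Apply Theorem \ref{thm:lift} to the underlying discrete group of $E$. The ultrafilter $\phi(q)$ contains the compact set $r^{-1}(q)$, so it converges in the topological group $E$ to a point $\sigma(q)\in r^{-1}(q)$. If $U\in\phi(q)$ and $V\in\phi(q')$, then $UV\in\phi(q)\phi(q')=\phi(qq')$. By the continuity of multiplication, $\phi(qq')$ converges to $\sigma(q)\sigma(q')$. So $\sigma$ is a homomorphism.
\end{proof}

Let $Z(G)$ be the centre of $G$, and let $\FC(G)$ be the subgroup of elements whose centralizers have finite index.

\begin{cor}\label{cor:centre}
Let $G$ be countably infinite and $p$ a minimal idempotent of $\beta G$.
\begin{enumerate}
\item $N(p)=\FC(G)p\cong\FC(G)$.
\item $H(p)/N(p)$ has trivial centre.
\item The centre of $H(p)$ is $Z(G)p\cong Z(G)$.
\end{enumerate}
In particular, countably infinite abelian groups with isomorphic Ellis groups are isomorphic.
\end{cor}

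\begin{proof}
(1) By Lemma \ref{lem:normal}(3), it is enough to check that a subgroup $C\leq G$ belongs to $p$ exactly when it has finite index. A normal subgroup of finite index belongs to every idempotent, which gives one direction. Conversely, let $C\in p$. Since $(\beta G)p$ is minimal, it is covered by finitely many translates $k_i\overline C$ of the clopen set $\overline C$. For any $k\in G$, the ultrafilter $kp$ contains both $kC$ and some $k_iC$, so $kC=k_iC$.

(2) Take $F\leq H(p)$ isomorphic to $F_2$, by Fact \ref{fact:free}. The group $F\cap N(p)$ is free and, by (1), has finite conjugacy classes. So it is cyclic. Being normal in $F$, it is trivial. Thus we may regard $F$ as a subgroup of $H(p)/N(p)$.

Suppose that $z\neq1$ is central in this quotient. By Theorem \ref{thm:general} and Fact \ref{fact:hd}(2), $z$ has infinite order. Also, $\langle z\rangle\cap F$ is trivial, because $F$ has trivial centre. So $z$ and a nontrivial element of $F$ generate a copy of $\Z^2$, contrary to Fact \ref{fact:hd}(2).

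(3) Clearly, $Z(G)p$ is central. By (1) and (2), any central element has the form $gp$ with $g\in\FC(G)$. Choose a normal subgroup $C$ of finite index in $G$ which centralizes $g$. For $k\in G$, the ultrafilter $h:=pkp\in H(p)$ contains $kC$. Every $x\in kC$ satisfies $xg=kgk^{-1}x$, so $hg=kgk^{-1}h$. Hence
\[
gh=(gp)h=h(gp)=kgk^{-1}h.
\]
By freeness, $g=kgk^{-1}$. As $k$ was arbitrary, $g\in Z(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $G=\Z$, Lemma \ref{lem:normal}(3) gives $N(p)=\Z+p$. So the first assertion is a case of Theorem \ref{thm:general}, and (1) is a case of Corollary \ref{cor:centre}.

For (2), let $H\leq H(p)$ be finitely presented. The subgroup $C:=H\cap(\Z+p)$ is central, and it is trivial or infinite cyclic. So $H/C$ is finitely presented and $\hd(H/C)\leq1$. By Fact \ref{fact:hd}(3), $H/C\cong F_n$ for some $n$. A central extension of a free group is a direct product, so $H\cong C\times F_n$.

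Conversely, let $p$ be minimal. A copy of $F_2$ in $H(p)$ meets the central subgroup $\Z+p$ trivially. So $H(p)$ contains $\Z\times F_2$, and hence all the groups $F_n$ and $\Z\times F_n$.
\end{proof}

We can also say exactly when two elements of a group in $\beta\N$ commute.

\begin{cor}
Let $p\in\beta\N$ be an idempotent. Two elements of $H(p)$ commute if and only if they lie in the subgroup generated by $\Z+p$ and a single element of $H(p)$.
\end{cor}

\begin{proof}
By Fact \ref{fact:hd}(2), every finitely generated abelian subgroup of $H(p)/(\Z+p)$ is cyclic. The converse holds because $\Z+p$ is central.
\end{proof}

\section{Homological dimension vs embeddability}\label{sec:converse}

We now show that, under $\covM=\cc$, homological dimension is the only obstruction for countable groups. Theorem \ref{thm:converse} will follow from the next result.

\begin{teor}\label{thm:realize}
Assume $\covM=\cc$. Let $H$ be a countable group and $G$ an infinite central subgroup with $\hd(H/G)\leq1$. Then there are an idempotent $p\in\beta G$ and an embedding $H\to H(p)$ which sends each $g\in G$ to $gp$.
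\end{teor}

Fix such $G$ and $H$, and let $e$ be their identity. Since $G$ is abelian, it is central in $\beta G$. We will approximate the required ultrafilters by their images in larger and larger flows.

\begin{defin}
Let $Y$ be a $G$-flow and $y\in Y$ a point with dense orbit. An \emph{approximation} in $(Y,y)$ is a family $z=(z_h)_{h\in H}$ of distinct points of $Y$ such that $z_{gh}=gz_h$ for all $g\in G$ and $h\in H$, and each of the sets
\[
S_h:=\{s\in\beta G: sy=z_h\text{ and }sz_k=z_{hk}\text{ for all }k\in H\}
\]
is nonempty.
\end{defin}

The sets $S_h$ are closed and pairwise disjoint, and
\begin{equation}\label{eq:graded}
S_hS_k\subseteq S_{hk},\qquad gS_h=S_{gh}\qquad(h,k\in H,\ g\in G).
\end{equation}

In the next three lemmas and in Proposition \ref{prop:extend}, we fix an approximation $z$ in $(Y,y)$. Choose a minimal idempotent $u$ of the semigroup $S_e$, and put
\[
A_h:=uS_hu\subseteq S_h,\qquad A:=\bigcup_{h\in H}A_h.
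\]
Then $A_e$ is a group. If $a\in A_h$ and $a'\in A_{h^{-1}}$, then $aa'$ and $a'a$ lie in $A_e$, so $a$ is invertible in $A$. Thus $A$ is a subgroup of $H(u)$, and there is an epimorphism $A\to H$ with fibres $A_h$. For $g\in G$, the element $gu$ is central in $A$ and lies in $A_g$.

Equip $A$ with the pattern topology. If $s$ is a limit in $\beta G$ of elements of $A_e$, then $s\in S_eu$, so $us\in A_e$. By Lemma \ref{lem:pattern}(3), $A_e$ is quasi-compact, and hence so is each $A_h$.

\begin{lema}\label{lem:irreducible}
There is a subgroup $B\leq A$ containing $Gu$ such that all the sets $B_h:=B\cap A_h$ are nonempty, $B_e$ is closed in $A_e$, and every nonempty open subset of $B_e$ is dense in $B_e$.
\end{lema}

\begin{proof}
Consider the subgroups $B$ which have all these properties except possibly the last one. The group $A$ is among them. For each of them, $B_h$ is a nonempty closed subset of the quasi-compact space $A_h$. So the family is closed under intersections of chains, and it has a minimal member $B$.

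Apply Lemma \ref{lem:derived} to $B_e$. Conjugation by an element of $B$ is a topological automorphism of $B_e$, so $B_e'$ is normal in $B$. Put $L:=B_e'\cdot Gu$. This is a normal subgroup of $B$ with $L\cap A_e=B_e'$. The natural map $B/L\to H/G$ is therefore a compact extension with kernel isomorphic to $B_e/B_e'$. It splits by Proposition \ref{prop:split}.

Let $B^*\leq B$ be the preimage of the image of a splitting. Then $B^*$ contains $Gu$, maps onto $H$, and satisfies $B^*\cap A_e=B_e'$. By minimality, $B_e'=B_e$, and we conclude by Lemma \ref{lem:derived}.
\end{proof}

Fix such a subgroup $B$. From now on, an overline denotes closure in $\beta G$. The next lemma, a form of the so-called Ellis trick, relates the two topologies.

\begin{lema}\label{lem:trick}
There is $v\in S_e$ with $uv=u$ such that, for every $h\in H$ and every open $V\subseteq\beta G$ which meets $D_h:=\overline{vB_h}$, the set $\{a\in B_h:va\in V\}$ is dense in $B_h$ in the pattern topology.
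\end{lema}

\begin{proof}
The group $B_e$ acts on the compact set $\overline{B_e}\subseteq S_eu$ by right translations, which are homeomorphisms. Let $D$ be a minimal nonempty closed invariant subset, and take $s\in D$. By Lemma \ref{lem:pattern}(3) and the closedness of $B_e$ in $A_e$, we have $us\in B_e$. Put $v:=s(us)^{-1}\in D$. Then $uv=u$ and $D=\overline{vB_e}$.

Fix $b\in B_h$, so that $B_h=B_eb$ and $D_h=Db$. The set $V_0:=\{x\in D:xb\in V\}$ is nonempty and open in $D$. By minimality, finitely many right translates of $V_0$ cover $D$. Hence finitely many right translates of $I:=\{a\in B_e:va\in V_0\}$ cover $B_e$. So $I$ is somewhere dense in $B_e$ in the pattern topology, and it is dense by Lemma \ref{lem:irreducible}. The set in the statement is $Ib$.
\end{proof}

Note that $D_h\subseteq S_h$ and $D_{gh}=gD_h$ for $g\in G$. Choose a set $T$ of representatives of the cosets of $G$ in $H$, and put $\Delta:=\prod_{k\in T}D_k$. Let $\Omega$ be the smallest closed invariant subset of $\beta G\times(\beta G)^T$ which contains $\{u\}\times\prod_{k\in T}B_k$.

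\begin{lema}\label{lem:generic}
\begin{enumerate}
\item For every $h\in H$, we have $D_h\times\prod_{k\in T}D_{hk}\subseteq\Omega$.
\item If a pattern $W$ meets $\Omega$, then $\{\zeta\in\Delta:(e,\zeta)\in W\}$ is dense in $\Delta$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $b\in B_h$, and let $b_k\in B_{hk}$ for $k\in T$. Then $b^{-1}b_k\in B_k$, so
\[
\bigl(vb,(vb_k)_{k\in T}\bigr)=vb\cdot\bigl(u,(b^{-1}b_k)_{k\in T}\bigr)\in\Omega.
\]
Such points are dense in the product in question.

(2) The complement of $W$ is closed and invariant and does not contain $\Omega$. So $(u,\bar a)\in W$ for some $\bar a\in\prod_{k\in T}B_k$. Consider a nonempty basic open subset of $\Delta$, given by conditions $\zeta_k\in V_k$ for $k$ in a finite set $T_0\subseteq T$.

We change the coordinates $a_k$, $k\in T_0$, one at a time. By Lemma \ref{lem:pattern}(1), the values of $a_k$ which keep $(u,\bar a)$ in $W$ form a nonempty subset of $B_k$ that is open in the pattern topology. By Lemma \ref{lem:trick}, one of them satisfies $va_k\in V_k$.

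After these changes, $\zeta:=v\bar a$ belongs to the given open subset of $\Delta$. Since $uv=u$, we have $u\cdot(e,\zeta)=(u,\bar a)\in W$. By \eqref{eq:content}, $(e,\zeta)\in W$.
\end{proof}

The following proposition is the only place where $\covM=\cc$ is used.

\begin{prop}\label{prop:extend}
Assume $\covM=\cc$. Let $Y'$ be a flow of weight less than $\cc$, and $y'\in Y'$ a point with dense orbit. Let $\rho\colon Y'\to Y$ be a continuous equivariant map with metrizable fibres and $\rho(y')=y$. Then there is an approximation $z'$ in $(Y',y')$ with $\rho(z'_h)=z_h$ for all $h\in H$.
\end{prop}

\begin{proof}
Let $\Delta'\subseteq(Y')^T$ and $\Omega'\subseteq Y'\times(Y')^T$ be the images of $\Delta$ and $\Omega$ under the map which applies $s\mapsto sy'$ to each coordinate. Since $D_k\subseteq S_k$, we have $D_ky'\subseteq\rho^{-1}(z_k)$. As $T$ is countable, $\Delta'$ is compact and metrizable.

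Fix a base of $Y'\times(Y')^T$ of size less than $\cc$. If a basic open set $U$ meets $\Omega'$, then the preimage of $GU$ is a pattern which meets $\Omega$. By Lemma \ref{lem:generic}(2), the open set
\[
\{\xi\in\Delta':(y',\xi)\in GU\}
\]
is dense in $\Delta'$. By $\covM=\cc$, there is a point $\xi$ in all these sets. The orbit closure of $(y',\xi)$ then contains $\Omega'$.

Put $z'_{gk}:=g\xi_k$ for $g\in G$ and $k\in T$. For every $h\in H$, we have $z'_{gh}=gz'_h$ and $z'_h\in D_hy'$. So $\rho(z'_h)=z_h$, and the points $z'_h$ are distinct. By Lemma \ref{lem:generic}(1), the point $(z'_h,(z'_{hk})_{k\in T})$ lies in $\Omega'$. Hence there is $s\in\beta G$ with $sy'=z'_h$ and $sz'_k=z'_{hk}$ for all $k\in T$. Since $G$ is central both in $H$ and in $\beta G$, the last equality holds for all $k\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $Y_0:=\{0,1\}^H$. Let $G$ act on it on the left and $H$ on the right by
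\[
(gx)(k):=x(g^{-1}k),\qquad(xh)(k):=x(kh^{-1}).
\]
These actions commute, and $gx=xg$ for $g\in G$. Since $G$ is infinite, any finite subset of $H$ can be moved off any other by an element of $G$. So $Y_0$ is topologically transitive under $G$, and by the Baire category theorem some $y_0\in Y_0$ has dense $G$-orbit.

Put $z^0_h:=y_0h$. These points are distinct, because the right action is faithful and $Gy_0$ is dense. For each $h$ there is $s\in\beta G$ with $sy_0=y_0h$, and then $sz^0_k=(sy_0)k=z^0_{hk}$ for all $k$. Thus $z^0$ is an approximation in $(Y_0,y_0)$.

Enumerate the shift flow $\{0,1\}^G$ as $(w_\eta)_{\eta<\cc}$. For $\alpha\leq\cc$, let $Y_\alpha$ be the orbit closure of
\[
y_\alpha:=\bigl(y_0,(w_\eta)_{\eta<\alpha}\bigr)\in Y_0\times(\{0,1\}^G)^\alpha.
\]
We recursively construct approximations $z^\alpha$ in $(Y_\alpha,y_\alpha)$ which are compatible with the projections. The associated sets $S^\alpha_h$ then decrease as $\alpha$ grows.

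For $\alpha<\cc$, the flow $Y_{\alpha+1}$ has weight less than $\cc$, and the fibres of $Y_{\alpha+1}\to Y_\alpha$ embed in $\{0,1\}^G$. So Proposition \ref{prop:extend} gives $z^{\alpha+1}$. If $\alpha\leq\cc$ is a limit ordinal, then $Y_\alpha$ is the inverse limit of the earlier flows, and the earlier approximations determine $z^\alpha$. The set $S^\alpha_h=\bigcap_{\eta<\alpha}S^\eta_h$ is nonempty by compactness, so $z^\alpha$ is an approximation.

The map $s\mapsto sy_{\cc}$ is injective on $\beta G$, since the values $(sw_\eta)(e)$ record which subsets of $G$ belong to $s$. Hence each $S^{\cc}_h$ consists of a single ultrafilter $s_h$. These ultrafilters are distinct. By \eqref{eq:graded}, $s_hs_k=s_{hk}$ for $h,k\in H$, and $s_g=gs_e$ for $g\in G$. So $p:=s_e$ and the map $h\mapsto s_h$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If $H\leq H(p)\subseteq\beta\N$, take $C:=H\cap(\Z+p)$ and use Theorem \ref{thm:main}.

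Conversely, let $H$ and $C$ be as in the statement. Replacing $H$ by $\Z\times H$ if $C$ is trivial, we may assume that $C=\Z$. We may also assume that $H\neq C$, since $\Z$ embeds in $\beta\N$. Theorem \ref{thm:realize} gives an idempotent $p\in\beta\Z$ and an embedding $H\to H(p)$ which maps $C$ onto $\Z+p$. As $H(0)=\Z$, we have $p\neq0$, so $p$ is nonprincipal. Applying the automorphism of $\beta\Z$ induced by $n\mapsto-n$ if necessary, we get $p\in\beta\N$, and then $H(p)\subseteq\beta\N$.

The assertion about locally free groups follows from Fact \ref{fact:hd}(1).
\end{proof}

The proof of Theorem \ref{thm:realize} chooses a generic point at each step. This is why it needs a set-theoretic hypothesis, and it gives no reason for the resulting idempotent to be minimal. We leave both matters open.

\begin{question}
Is it provable in ZFC that $(\mathbb{Q},+)$ embeds in $\beta\N$? Can it embed in the smallest ideal of $\beta\N$?
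\end{question}

\appendix
\section{A proof of Proposition \ref{prop:split}}\label{app}

The abelian case is a standard duality. The reduction to it is a Frattini argument, as in the theory of projective profinite groups \cite{Gru67}. Only the abelian case is needed for Theorems \ref{thm:main} and \ref{thm:general}.

\begin{proof}[Proof of Proposition \ref{prop:split}]
For a $\Z Q$-module $M$, let $\widehat M:=\Hom(M,\R/\Z)$. This is a compact abelian group on which $Q$ acts by continuous automorphisms. By Pontryagin duality, every such group arises in this way. Since $\Hom(-,\R/\Z)$ is exact, dualizing the bar complex gives
\[
H^2(Q,\widehat M)\cong\Hom\bigl(H_2(Q,M),\R/\Z\bigr).
\]
The left-hand side classifies the extensions of $Q$ by $\widehat M$. The right-hand side vanishes exactly when $H_2(Q,M)=0$. Thus $\hd Q\leq1$ if and only if every compact extension of $Q$ with abelian kernel splits.

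It remains to split an arbitrary compact extension $r\colon E\to Q$, assuming $\hd Q\leq1$. The fibres of $r$ are compact, so Zorn's lemma gives a minimal closed subgroup of $E$ which maps onto $Q$. Replace $E$ by this subgroup. We need to show that $K:=\ker r$ is trivial.

Suppose that $L\leq K$ is closed and that every $E$-conjugate of $L$ is a $K$-conjugate of $L$. Then the normalizer of $L$ in $E$ is closed and maps onto $Q$. By minimality, $L$ is normal. We use this observation twice.

Let $K^0$ be the identity component of $K$. The maximal connected abelian subgroups of $K^0$ are conjugate, and their union is $K^0$ \cite[Theorem 9.32]{HM13}. By the observation, there is only one of them, so $K^0$ is abelian. Next, for each prime, the Sylow subgroups of the profinite group $K/K^0$ are conjugate. Applying the observation to their preimages, we see that they are normal. So $K/K^0$ is pronilpotent.

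Suppose that $K$ is nontrivial. Then either $K=K^0$ is abelian, or $K$ has a nontrivial pronilpotent quotient. In both cases, the closure $K_1$ of the commutator subgroup of $K$ is a proper subgroup of $K$. The compact extension $E/K_1\to Q$ has abelian kernel, so it splits. The preimage in $E$ of the image of a splitting maps onto $Q$ and meets $K$ in $K_1$. It is closed, because $K$ is open and $K_1$ is closed. This contradicts the minimality of $E$.
\end{proof}

\end{document}
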